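\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled,noend]{algorithm2e}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cons}{\textnormal{\textsc{Cons}}}
\newcommand{\Pairs}{\textnormal{\textsc{Pairs}}}
\newcommand{\F}{\mathcal F}

\title{Interlacing Committees by Cutting and Pasting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \Cons{} score of a committee counts the pairs of voters who are linked by a sequence of shared approvals. Dong, Bullinger, W\k{a}s, Birnbaum, and Elkind proved that this score can be maximized in polynomial time on the voter-candidate interval domain. Their dynamic program tracks the number of voters in a growing connected component. We give a short exchange proof that needs neither this counter nor a recurrence for the optimal score. The resulting algorithm also maximizes the related \Pairs{} score, and it remains polynomial when ballots come with multiplicities written in binary.
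\end{abstract}

\section{Introduction}

A committee may represent every voter and still leave the electorate divided into camps that have no representative in common. To detect this form of polarization, \citet{DBWBE25} introduced two objectives for approval elections. \Pairs{} counts the pairs of voters who approve a common committee member, and \Cons{} counts the pairs who are joined by a sequence of such links. Both are NP-hard to maximize in general. The main algorithmic result of that paper, its Theorem~4.5, is that \Cons{} can be maximized in polynomial time on the voter-candidate interval (VCI) domain. In this domain, voters and candidates are intervals on a line, and approval means intersection.

It is natural to build a committee from smaller ones along the line. The difficulty is that the better of two partial committees need not lead to the better outcome, even if they have the same size and the same outermost members.

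\begin{example}\label{ex:motivation}
Take five candidates $c_1,\dots,c_5$ and twelve voters. Each of the ballots $\{c_1\}$, $\{c_3\}$, $\{c_5\}$ is cast three times, and each of $\{c_1,c_2\}$, $\{c_2,c_3,c_4\}$, $\{c_4,c_5\}$ is cast once. The committee $\{c_1,c_2,c_4\}$ forms one group of six voters and connects $15$ pairs. The committee $\{c_1,c_3,c_4\}$ forms groups of four and five voters and connects $16$ pairs. Adding $c_5$ reverses the comparison: the scores become $36$ and $34$.
\hfill$\lhd$
\end{example}

The known algorithms meet this difficulty by adding one candidate at a time and recording how many voters lie in the rightmost component. We show that one bit is enough: whether the partial committee has a \emph{gap}, that is, two neighboring members without a common supporter.

The idea is to choose where to cut. If a committee has a gap, we cut it there, and the scores of the two parts add up. If it has none, it connects all the voters it covers. Its score is then determined by its coverage, which obeys inclusion--exclusion at any cut. In both cases we may replace each part by a better one of the same kind and paste the two together.

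Section~\ref{sec:comp} turns this into a complete proof. The algorithm stores actual committees and evaluates them from the definition. Hence there are no marginal gains to derive and no table values to justify, and correctness is a single induction (Lemma~\ref{lem:exchange}). The only outside result we use is the classical algorithm for the consecutive ones property.

\section{Related Work}

The closest work is that of \citet[Appendix~B]{DBWBE25}. Their table is indexed by the last candidate, the number of seats, and the number of voters in the last component. They derive update formulas for the score and the component, and prove by two inequalities that each entry equals the corresponding optimum. \citet{NCSL26} extend the result to participatory budgeting, again by tracking the size of the last component. \citet{BiMe26} study an interlacing objective based on edge expansion, which is NP-hard to maximize already on voter interval profiles.

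Several of our ingredients are not new. The reduction in Section~\ref{sec:reduction} is due to \citet[Proposition~4.3]{DBWBE25}, who trace it to \citet{EFIMSS24}; we prove it again to keep the paper self-contained. Dong et al.\ also use a one-sided form of identity~\eqref{eq:cut} below, and they decompose committees into chains to obtain an approximation guarantee in their Section~5.2. Keeping one best representative of each class of partial solutions is a standard form of dynamic programming \citep[see, e.g.,][]{BLW87}. Our contribution is the choice of classes and of the cut, which together make it unnecessary to track component sizes.

\section{Model}

We first fix notation for elections and then define the two objectives.

\subsection{Approval Elections}

An \emph{election} has a set $C$ of $m$ candidates, a set $V$ of $n$ voters, a ballot $A_v\subseteq C$ for each $v\in V$, and a target size $k$ with $1\le k\le m$. A \emph{committee} is a set of at most $k$ candidates. The \emph{support} of a candidate $c$ is $V_c=\{v\in V: c\in A_v\}$, and a committee $W$ \emph{covers} the voters in $V_W=\bigcup_{c\in W}V_c$.

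An election is in the \emph{VCI domain} \citep{GBSF21} if each $z\in V\cup C$ can be assigned a closed real interval $I_z=[\ell_z,r_z]$ so that $c\in A_v$ exactly when $I_c\cap I_v\neq\emptyset$. The intervals are not part of the input. A linear order of a set $D\subseteq C$ is a \emph{candidate interval (CI) order} \citep{EL15} if every voter who approves two members of $D$ also approves all members of $D$ between them.

\subsection{Interlacing Objectives}

Given a committee $W$, join two distinct voters by an edge if they approve a common member of $W$. Then $\Pairs(W)$ is the number of edges of this graph, and $\Cons(W)$ is the number of unordered pairs of distinct voters in the same connected component. A search of the bipartite approval graph between $V$ and $W$ computes $\Cons(W)$ in time $\mathcal O(nk)$.

\section{Computation of the Objectives}\label{sec:comp}

In this section, we first put the candidates in a CI order and then give the exchange argument.

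\subsection{Ordering the Candidates}\label{sec:reduction}

For each inclusion-maximal support, keep one candidate with that support, and let $D$ be the set of candidates kept. Replacing a committee member by a candidate in $D$ whose support contains theirs destroys no edge between voters. Neither does adding members. It therefore suffices to find a best nonempty committee within $D$ and to fill its unused seats arbitrarily from $C$.

\begin{proposition}\label{prop:order}
In the VCI domain, a CI order of $D$ exists and can be found in polynomial time.
\end{proposition}

\begin{proof}
Since $I_c\subseteq I_d$ implies $V_c\subseteq V_d$, no two candidates in $D$ have nested intervals. Sorting $D$ by left endpoints thus also sorts it by right endpoints. If $c<d<e$ in this order and $v$ approves $c$ and $e$, then
\[
\ell_v\le r_c\le r_d \qquad\text{and}\qquad \ell_d\le \ell_e\le r_v,
\]
so $v$ approves $d$. Hence a CI order exists.

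Given a family of subsets of a finite set, the algorithm of \citet{BoLu76} finds in polynomial time a linear order in which each subset is consecutive, whenever there is one. We apply it to the sets $A_v\cap D$.
\end{proof}

From now on, we fix a CI order of $D$ and consider only nonempty committees within $D$.

\subsection{Cutting and Pasting}

Write $L<R$ if every member of $L$ precedes every member of $R$. In this case, a voter covered by both $L$ and $R$ approves the last member $p$ of $L$ and the first member $q$ of $R$, by the CI property. The converse is clear, so
\begin{equation}\label{eq:cut}
V_L\cap V_R=V_p\cap V_q.
\end{equation}

A \emph{gap} of a committee $W$ is a pair of members that are consecutive within $W$ and have disjoint supports. A committee without gaps is a \emph{chain}. A chain connects all the voters it covers and no others, so
\begin{equation}\label{eq:chain}
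\Cons(W)=\binom{|V_W|}{2}\qquad\text{for every chain } W.
\end{equation}
The \emph{type} of a committee consists of its first member, its last member, its size, and whether it is a chain. Algorithm~\ref{alg:paste} pastes committees together and keeps one best result of each type.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Maximizing \Cons{} along a CI order}\label{alg:paste}
$\F_1\gets\{\{c\}: c\in D\}$\;
\For{$b=2,\dots,k$}{
form all unions $L\cup R$ with $L\in\F_a$, $R\in\F_{b-a}$, $1\le a<b$, and $L<R$\;
let $\F_b$ contain, for each type that occurs, one such union of that type with the highest score\;
}
\Return a committee in $\F_1\cup\dots\cup\F_k$ with the highest score\;
\end{algorithm}

\begin{lemma}\label{lem:exchange}
For every nonempty committee $W\subseteq D$, the family $\F_{|W|}$ contains a committee of the same type whose \Cons{} score is at least $\Cons(W)$.
\end{lemma}

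\begin{proof}
We use induction on $|W|$; all singletons are in $\F_1$. If $|W|\ge2$, cut $W$ into nonempty parts $L<R$, at a gap if there is one and anywhere otherwise. Let $p$ be the last member of $L$ and $q$ the first member of $R$.

By induction, there are $L'\in\F_{|L|}$ and $R'\in\F_{|R|}$ of the same types as $L$ and $R$, with $\Cons(L')\ge\Cons(L)$ and $\Cons(R')\ge\Cons(R)$. Then $L'$ ends in $p$ and $R'$ starts with $q$, so the algorithm forms $W'=L'\cup R'$. This union has the same ends and size as $W$. It also has the same type, because each of the two unions is a chain exactly when both of its parts are chains and $V_p\cap V_q\ne\emptyset$. It remains to show that $\Cons(W')\ge\Cons(W)$, since the committee kept for this type is at least as good as $W'$.

Suppose that we cut at a gap. By~\eqref{eq:cut}, $L$ and $R$ cover disjoint sets of voters, and so do $L'$ and $R'$. Hence
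\[
\Cons(W')=\Cons(L')+\Cons(R')\ge\Cons(L)+\Cons(R)=\Cons(W).
\]

Otherwise, $L,R,W$ and $L',R',W'$ are all chains, and each covers the nonempty set $V_p\cap V_q$. As $\binom x2$ is strictly increasing for $x\ge1$, equation~\eqref{eq:chain} shows that comparing their scores is the same as comparing how many voters they cover. Thus $|V_{L'}|\ge|V_L|$ and $|V_{R'}|\ge|V_R|$, and \eqref{eq:cut} gives
\[
|V_{W'}|=|V_{L'}|+|V_{R'}|-|V_p\cap V_q|\ge|V_L|+|V_R|-|V_p\cap V_q|=|V_W|.
\]
So $\Cons(W')\ge\Cons(W)$ in this case as well.
\end{proof}

\begin{theorem}[{\citealp[Theorem~4.5]{DBWBE25}}]\label{thm:main}
Given an election in the VCI domain, one can find in polynomial time a committee of size $k$ whose \Cons{} score is maximum among all committees.
\end{theorem}

\begin{proof}
Compute $D$ and a CI order of it, run Algorithm~\ref{alg:paste}, and fill any unused seats. The result is optimal by Lemma~\ref{lem:exchange} and the first paragraph of Section~\ref{sec:reduction}. Each family $\F_b$ has at most $2m^2$ members, one per type. The algorithm therefore forms $\mathcal O(m^4k^2)$ unions, and it finds the type and score of each in time $\mathcal O(nk)$.
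\end{proof}

\subsection{Further Consequences}

The proof of Theorem~\ref{thm:main} is now complete, and we record two by-products. First, \Pairs{} needs no separate algorithm. \citet[Proposition~4.4]{DBWBE25} handle this objective by a reduction to the Chamberlin--Courant rule.

\begin{proposition}\label{prop:pairs}
With \Pairs{} as the score, the same procedure maximizes \Pairs{} on the VCI domain in polynomial time.
\end{proposition}

\begin{proof}
Section~\ref{sec:reduction} applies unchanged. Let $L<R$, with $p$ and $q$ as in~\eqref{eq:cut}. By that identity, two voters are joined by an edge under both $L$ and $R$ exactly when both lie in $V_p\cap V_q$. Hence
\[
\Pairs(L\cup R)=\Pairs(L)+\Pairs(R)-\binom{|V_p\cap V_q|}{2}.
\]
The last term is the same for $L',R'$ as for $L,R$, so this equation replaces both cases in the proof of Lemma~\ref{lem:exchange}.
\end{proof}

Second, the bound on the number of stored committees does not involve $n$. This matters when a large electorate is given as a list of distinct ballots with their multiplicities. A table indexed by component size is then only pseudo-polynomial.

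\begin{proposition}\label{prop:weights}
Theorem~\ref{thm:main} remains true if the input lists the distinct ballots with positive integer multiplicities written in binary.
\end{proposition}

\begin{proof}
The set $D$, its CI orders, and the types depend only on the distinct ballots. To evaluate $\Cons(W)$, form the bipartite approval graph between the distinct ballots and $W$. Each component that contains a candidate contributes $\binom x2$, where $x$ is the total multiplicity of its ballots, and the other components contribute nothing. Each of the $\mathcal O(m^4k^2)$ evaluations thus takes time polynomial in the input length.
\end{proof}

\section{Conclusion}

Maximizing \Cons{} on the VCI domain rests on two facts: scores add across a gap, and without a gap only coverage matters. Together they show that one best committee of each type is all that an algorithm has to remember.

We have aimed for a short proof and have not optimized the running time. Our bound of $\mathcal O(m^4k^3n)$ for Algorithm~\ref{alg:paste} depends more heavily on $m$ and $k$ than the running time of the dynamic program of \citet{DBWBE25}. A natural next step is to look for a similarly short argument in participatory budgeting. There, a project with a smaller support may be the only affordable one, so the reduction of Section~\ref{sec:reduction} is not available \citep{NCSL26}.

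\end{document}
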